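# Rigidity and Hamiltonian instability of the Clifford shrinker from one variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Lotay and Schulze proved that the Clifford torus in $\mathbb C^2$ is locally unique as a self-shrinker, and that it is unstable for Lagrangian mean curvature flow under small Hamiltonian perturbations. We give short proofs of both theorems. Both come down to the fact that $|\nabla u|^2$ has positive variance when $u$ is a nonconstant eigenfunction on the torus.

## 1. Introduction

A closed surface $\Sigma\subset\mathbb C^2=\mathbb R^4$ with position vector $X$ is a *self-shrinker* with centre $p\in\mathbb R^4$ and scale $\tau>0$ if
$$H=-\frac{(X-p)^\perp}{2\tau}.\tag{1}$$
Self-shrinkers with $(p,\tau)=(0,1)$ are the critical points of the Gaussian area
$$F(\Sigma)=\frac1{4\pi}\int_\Sigma e^{-|X|^2/4}.$$
The *entropy* $\lambda(\Sigma)$ is the supremum of $F$ over all translates and dilates of $\Sigma$ [CM]. The Clifford torus $L$ is the image of
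$$X_0(\theta_1,\theta_2)=\sqrt2\,(e^{i\theta_1},e^{i\theta_2}),\qquad(\theta_1,\theta_2)\in T^2=(\mathbb R/2\pi\mathbb Z)^2.$$
It is a Lagrangian self-shrinker with $(p,\tau)=(0,1)$.

**Theorem A (rigidity).** *Let $X:T^2\to\mathbb C^2$ be a smooth immersion satisfying (1) for some $p$ and $\tau$. If $X$ is sufficiently $C^1$-close to $X_0$, then its image is $L$ up to a translation, a dilation and a rotation.*

**Theorem B (instability).** *There are embedded Lagrangian tori $L_s$, Hamiltonian isotopic to $L$ and converging to $L$ in $C^\infty$ as $s\to0$, such that*
$$\lambda(L_s)=\lambda(L)\Big(1-\frac{s^4}{64}+o(s^4)\Big).$$
*For small $s\ne0$, the Lagrangian mean curvature flow starting at $L_s$ becomes singular in finite time. No sequence of its time slices, translated, dilated and rotated in any way, converges to $L$, even as Radon measures.*

### Previous work

Rigidity and instability are the two main theorems of Evans, Lotay and Schulze [ELS, Theorems 1.3 and 1.1].

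They prove rigidity in a $C^{2,\alpha}$-neighbourhood. The difficulty is that $L$ has Jacobi fields which do not come from rotations. They expand the mean curvature of a normal graph to third order, solve explicitly for the second-order correction to such a field, and check that the resulting cubic obstruction is nonzero.

Sun and Zhu [SZ] extended rigidity to products of two round spheres in any codimension, and proved Łojasiewicz inequalities. They observed that it suffices to pair the obstruction with the Jacobi field itself. Their proof also computes the third variation of the shrinker operator and solves explicitly for the correction.

For instability, [ELS] show that the entropy drops at sixth order along a family of linear symplectic images of $L$. This uses a computer-assisted expansion in the deformation parameter, the centre and the scale. I know of no other proofs of these theorems.

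### What is new

The contribution is the proof.

* In suitable coordinates $F$ has a closed form, and one short scalar expansion, (4) below, serves for both theorems. The mean curvature of a graph is never computed.
* The second-order correction is never computed either. Its nonconstant Fourier modes contribute with a favourable sign, and the remaining terms form a variance.
* The estimates use only Fourier series and the Cauchy–Schwarz inequality. No Schauder theory or computer algebra is needed.

As by-products, rigidity is obtained directly in $C^1$, and the entropy drops at fourth order rather than sixth.

I keep from [ELS] the usual splitting into the kernel and its complement, and from [SZ] the pairing with the Jacobi field. The localisation of the entropy in Section 4 is a standard argument, as in [CM, ELS]. No result of [ELS] or [SZ] is used, and the higher-dimensional results of [SZ] are not treated.

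## 2. The Gaussian area near $L$

### A closed formula

On $\{z_1z_2\neq0\}$ use coordinates $(h,k,\theta_1,\theta_2)\in\mathbb R\times(-\frac\pi2,\frac\pi2)\times T^2$ defined by
$$|z|^2=4e^h,\qquad \sin k=\frac{|z_1|^2-|z_2|^2}{|z|^2},\qquad \theta_j=\arg z_j.$$
Then $L=\{h=k=0\}$. Put $x=\theta_1+\theta_2$ and $y=\theta_1-\theta_2$, so that $k,x,y$ are Euler angles on $S^3$. Since
$$(|z_1|,|z_2|)=2e^{h/2}\big(\cos(\tfrac\pi4-\tfrac k2),\ \sin(\tfrac\pi4-\tfrac k2)\big),$$
the Euclidean metric is
$$e^h\big(dh^2+dk^2+dx^2+dy^2+2\sin k\,dx\,dy\big).\tag{2}$$

Give $T^2$ the metric $dx^2+dy^2=2(d\theta_1^2+d\theta_2^2)$ of $L$, which has area $8\pi^2$. The operators $\nabla$ and $\Delta=\partial_x^2+\partial_y^2$ refer to this metric, and $\langle f\rangle$ denotes the mean of $f$ over $T^2$.

Every surface $C^1$-close to $L$ is the graph $\Sigma(h,k)$ of two $C^1$-small functions $h,k$ on $T^2$. By (2), $F(L)=2\pi/e$ and
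$$F(\Sigma(h,k))=F(L)\,\langle\Phi\rangle,\qquad \Phi=e^{1+h-e^h}\sqrt D,\tag{3}$$
where
$$D=(1+h_x^2+k_x^2)(1+h_y^2+k_y^2)-(\sin k+h_xh_y+k_xk_y)^2 .$$

Give $h,h_x,h_y$ weight 1 and $k,k_x,k_y$ weight 2. Write $O_j$ for a convergent power series in these six variables, or a vector of such series, whose monomials all have weight at least $j$. Then
$$e^{1+h-e^h}=1-\tfrac12h^2-\tfrac16h^3+\tfrac1{12}h^4+O_5,$$
$$D=1+|\nabla h|^2+|\nabla k|^2-k^2-2kh_xh_y+O_5.$$
Taking the square root and multiplying gives
$$\begin{aligned}\Phi={}&1+\tfrac12(|\nabla h|^2-h^2)+\tfrac12(|\nabla k|^2-k^2)-\tfrac16h^3-kh_xh_y\\&+\tfrac1{12}h^4-\tfrac14h^2|\nabla h|^2-\tfrac18|\nabla h|^4+O_5.\end{aligned}\tag{4}$$

### Fourier series

Let $A=-\Delta-1$. It multiplies $e^{i(m\theta_1+n\theta_2)}$ by $\mu-1$, where
$$\mu=\tfrac12(m^2+n^2)\in\{0,\tfrac12,1\}\cup[2,\infty).$$
Its kernel $K$ corresponds to $m,n\in\{\pm1\}$, and consists of the functions
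$$u=a\cos(x-\alpha)+b\cos(y-\beta).$$
Let $A^{-1}$ be the inverse of $A$ on the $L^2$-orthogonal complement of $K$. Write $|f|_1=(f^2+|\nabla f|^2)^{1/2}$, and let $\|f\|=\langle|f|_1^2\rangle^{1/2}$ be the $H^1$ norm.

**Lemma.**

(a) *If $f\perp K$ is smooth, then $\|f\|\le3\sup_{\|\varphi\|\le1}\langle\varphi Af\rangle$, where $\varphi$ ranges over smooth functions.*

(b) *If $f$ is a product of two elements of $K$, then $f\perp K$ and $\langle fA^{-1}f\rangle\ge-\langle f\rangle^2$.*

(c) *If $u\in K$, then $\langle u^3\rangle=\langle u_xu_y\rangle=0$ and $\langle u^4\rangle=3\langle u^2|\nabla u|^2\rangle$. Moreover,*
$$V(u):=\langle|\nabla u|^4\rangle-\langle u^2\rangle^2=\tfrac18(a^4+b^4)\ge\tfrac1{16}\|u\|^4.$$

*Proof.* (a) Obtain $\varphi$ from $f$ by changing the sign of the modes with $\mu<1$. Then $\|\varphi\|=\|f\|$. Also $\langle\varphi Af\rangle\ge\frac13\|f\|^2$, because $|\mu-1|\ge\frac13(\mu+1)$ for every eigenvalue $\mu\ne1$.

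(b) Only modes with $m$ and $n$ both even occur in $f$. The operator $A$ equals $-1$ on the constant mode and is positive on all other such modes.

(c) By (b), $\langle u^3\rangle=0$. The formula for $u$ gives $\langle u_xu_y\rangle=0$. Multiplying $-\Delta u=u$ by $u^3$ and by $u$ and integrating gives $\langle u^4\rangle=3\langle u^2|\nabla u|^2\rangle$ and $\langle u^2\rangle=\langle|\nabla u|^2\rangle$. Hence $V(u)$ is the variance of
$$|\nabla u|^2=\tfrac12(a^2+b^2)-\tfrac12a^2\cos2(x-\alpha)-\tfrac12b^2\cos2(y-\beta),$$
which is $\frac18(a^4+b^4)$. Finally, $\|u\|^2=a^2+b^2$. ∎

## 3. Proof of Theorem A

### Step 1: Normalisation

Every closed surface satisfies $\int H=0$ and $\int H\cdot(X-p)=-2\operatorname{Area}$, because $H=\Delta_\Sigma X$. So (1) implies
$$\int_\Sigma(X-p)^\perp=0,\qquad\int_\Sigma|(X-p)^\perp|^2=4\tau\operatorname{Area}(\Sigma).\tag{5}$$
On $L$ the mean of the normal projection is $\frac12\mathrm{Id}$, which is invertible. Hence, near $X_0$, (5) determines $(p,\tau)$ uniquely and continuously in terms of $X\in C^1$. After a small translation and dilation we may therefore assume $(p,\tau)=(0,1)$.

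Next we rotate so that $k\perp K$. Consider the four products $\xi\eta$ with $\xi\in\{\operatorname{Re}z_1,\operatorname{Im}z_1\}$ and $\eta\in\{\operatorname{Re}z_2,\operatorname{Im}z_2\}$. On $L$ they restrict to an orthonormal basis $e_1,\dots,e_4$ of $K$. Regarding the $e_j$ as functions of $(\theta_1,\theta_2)$, set
$$G_j(R,X)=\frac1{4\pi^2}\int_{T^2}(R\circ X)^*(k\,e_j\,d\theta_1\wedge d\theta_2).$$
These functions are smooth near $(I,X_0)\in SO(4)\times C^1(T^2,\mathbb R^4)$ and vanish at that point. If the image of $R\circ X$ is $\Sigma(h,k)$, then $G_j=\langle ke_j\rangle$.

On $L$ we have $k=0$, and the derivative of $k$ along the rotation field $\eta\partial_\xi-\xi\partial_\eta$ is $\xi\eta$. So the derivatives of $G$ along these four rotations form the identity matrix. The implicit function theorem gives $R$ close to $I$ with $G(R,X)=0$.

We may thus assume that $\Sigma(h,k)$ is a critical point of $F$, that $k\perp K$, and that $\delta=\sup(|h|_1+|k|_1)$ is as small as we wish. We must show that $h=k=0$.

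Varying $h$ and $k$ in (3) and (4) gives, for every smooth $\varphi$,
$$\begin{aligned}\langle\varphi Ah\rangle=\big\langle&\tfrac12h^2\varphi+k(h_x\varphi_y+h_y\varphi_x)+(\tfrac12h|\nabla h|^2-\tfrac13h^3)\varphi\\&+\tfrac12(h^2+|\nabla h|^2)\nabla h\cdot\nabla\varphi+O_4\cdot(\varphi,\nabla\varphi)\big\rangle,\end{aligned}\tag{6}$$
$$\langle\varphi Ak\rangle=\big\langle h_xh_y\varphi+O_3\cdot(\varphi,\nabla\varphi)\big\rangle.\tag{7}$$

### Step 2: The kernel component dominates

Write $h=u+w$ with $u\in K$ and $w\perp K$, and put
$$\varepsilon=\|u\|,\qquad r=\|w\|+\|k\|,\qquad\rho=|w|_1+|k|_1.$$
Below, $C$ and all implied constants are absolute. We have $\varepsilon\le\delta$ and $\langle\rho^2\rangle\le r^2$. Pointwise, $|u|_1\le C\varepsilon$, and hence $\rho\le C\delta$.

A monomial of weight at least 3 contains either three factors from $h,\nabla h$, or a factor from $k,\nabla k$ and at least one more factor. Therefore
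$$|O_3|\le C\delta(\varepsilon^2+\rho).$$
The differences $h^2-u^2$ and $h_xh_y-u_xu_y$ are $O(\delta\rho)$. By Cauchy–Schwarz, (6) and (7) now give
$$\big|\langle\varphi(Aw-\tfrac12u^2)\rangle\big|+\big|\langle\varphi(Ak-u_xu_y)\rangle\big|\le C\delta(\varepsilon^2+r)\|\varphi\|.$$

Since $u,u_x,u_y\in K$, Lemma (b) allows us to define
$$w_*=\tfrac12A^{-1}(u^2),\qquad k_*=A^{-1}(u_xu_y).$$
By Lemma (a), $\|w_*\|+\|k_*\|\le C\varepsilon^2$ and $\|w-w_*\|+\|k-k_*\|\le C\delta(\varepsilon^2+r)$. In particular $r\le C\varepsilon^2+C\delta r$. For small $\delta$ we conclude that
$$r\le C\varepsilon^2,\qquad\|w-w_*\|+\|k-k_*\|\le C\delta\varepsilon^2.\tag{8}$$

### Step 3: The kernel component vanishes

Take $\varphi=u$ in (6). The left side is zero, since $Au=0$. On the right, substitute $h=u+w$, giving $u,\nabla u$ weight 1 and $w,\nabla w$ weight 2.

In the coefficients of $\varphi$ and $\nabla\varphi$, the terms of weight at least 4 are bounded by $C(\varepsilon^4+\varepsilon^2\rho+\rho^2)$. By (8) this bound has mean $O(\varepsilon^4)$, so these terms contribute $O(\varepsilon^5)$. What remains is
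$$0=\big\langle\tfrac12u^3+u^2w+2ku_xu_y+u^2|\nabla u|^2-\tfrac13u^4+\tfrac12|\nabla u|^4\big\rangle+O(\varepsilon^5).$$
By Lemma (c) and (8), this reduces to
$$0=\langle u^2w_*\rangle+2\langle u_xu_y\,k_*\rangle+\tfrac12\langle|\nabla u|^4\rangle+O(\delta\varepsilon^4).$$
Lemma (b) gives
$$\langle u^2w_*\rangle\ge-\tfrac12\langle u^2\rangle^2,\qquad\langle u_xu_y\,k_*\rangle\ge-\langle u_xu_y\rangle^2=0.$$
Therefore
$$0\ge\tfrac12V(u)-C\delta\varepsilon^4\ge\big(\tfrac1{32}-C\delta\big)\varepsilon^4.$$
For small $\delta$ this forces $\varepsilon=0$. Then $r=0$ by (8), so $h=k=0$. ∎

## 4. Proof of Theorem B

We use three standard facts about a mean curvature flow $M_t$ of closed surfaces in $\mathbb C^2$.

* It becomes singular in finite time, by the maximum principle applied to $|X|^2+4t$.
* If it is initially Lagrangian, it stays Lagrangian [S].
* Huisken's monotonicity formula [H] holds, with the same proof in every codimension. It says that $F\big((M_t-p)/\sqrt{\tau-t}\big)$ is nonincreasing for $t<\tau$, and that its derivative vanishes only when $M_t$ is a self-shrinker with centre $p$ and scale $\tau-t$. In particular $\lambda(M_t)$ is nonincreasing.

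### Step 1: The tori

Set
$$L_s=\Sigma(h_s,0),\qquad h_s=s\cos x-\log\langle e^{s\cos x}\rangle.$$
These embedded tori converge smoothly to $L$ as $s\to0$. Since $\langle e^{h_s}\rangle=1$, we can write $e^{h_s}=1+f_s'(x)$ with $f_s$ a $2\pi$-periodic function.

With $I_j=\frac12|z_j|^2$, the symplectic form is $\sum dI_j\wedge d\theta_j$, and
$$L=\{I_1=I_2=1\},\qquad L_s=\{I_1=I_2=1+f_s'(x)\}.$$
Up to the sign convention, the Hamiltonian flow of $f_s(\theta_1+\theta_2)$ fixes the angles and sends $I_j$ to $I_j+tf_s'(x)$. It carries $L$ to $L_s$ at time 1, within a compact subset of $\{z_1z_2\ne0\}$. Cutting off the Hamiltonian outside that set gives a Hamiltonian isotopy of $\mathbb C^2$ taking $L$ to $L_s$.

Adding a constant to $h$ dilates the surface. Hence
$$\lambda(L_s)=F(L)\sup_{c\in\mathbb R,\ v\in\mathbb R^4}\Lambda(s,c,v),\qquad\Lambda(s,c,v)=\frac{F\big(\Sigma(c+s\cos x,0)+v\big)}{F(L)}.$$

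### Step 2: Small dilations and translations

Put $k=0$ and $h=c+u$ in (4), where $u=s\cos x\in K$ and $c$ has weight 2. By Lemma (c), as $(s,c)\to0$,
$$\begin{aligned}\Lambda(s,c,0)&=1-\tfrac12c^2-\tfrac12c\langle u^2\rangle-\tfrac18\langle|\nabla u|^4\rangle+o(c^2+s^4)\\&=1-\tfrac12\big(c+\tfrac12\langle u^2\rangle\big)^2-\tfrac18V(u)+o(c^2+s^4)\\&=1-(1+o(1))\Big[\tfrac12\big(c+\tfrac14s^2\big)^2+\tfrac1{64}s^4\Big].\end{aligned}\tag{9}$$
The last line uses that the bracket is a positive definite quadratic form in $(c,s^2)$.

The surfaces $\Sigma(c+s\cos x,0)$ are invariant under $z\mapsto-z$, so $\Lambda$ is even in $v$. Its Hessian in $v$ at $(0,0,0)$ is the quadratic form
$$\big\langle\tfrac14(X_0\cdot v)^2-\tfrac12|v|^2\big\rangle=-\tfrac14|v|^2.$$
Thus $\Lambda$ is even and concave in $v$ near the origin, and so
$$\Lambda(s,c,v)\le\Lambda(s,c,0)\qquad\text{for all small }(s,c,v).\tag{10}$$

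### Step 3: Only small dilations and translations matter

Apply monotonicity to $M_t=\sqrt{1-t}\,L$ between $t=-\infty$ and $t=0$. This gives $F((L-p)/\sqrt\tau)\le F(L)$ for all $p$ and all $\tau>0$. Equality forces $L$ to satisfy (1), and then $(p,\tau)=(0,1)$ by (5). Hence $\lambda(L)=F(L)$, and
$$\Lambda(0,c,v)<1\qquad\text{for }(c,v)\ne0.\tag{11}$$

*Claim: if $s_j\to0$ and $\liminf\Lambda(s_j,c_j,v_j)\ge1$, then $(c_j,v_j)\to0$.*

The surfaces $\Sigma_j=\Sigma(c_j+s_j\cos x,0)+v_j$ are translated dilates of surfaces converging smoothly to the embedded torus $L$. So every subsequence has a further subsequence that converges, as measures, to one of the following:

* zero;
* a plane of multiplicity one;
* $e^{c/2}L+v$, with $(c_j,v_j)\to(c,v)$.

For the same reason, $\operatorname{Area}(\Sigma_j\cap B)\le C\operatorname{radius}(B)^2$ for all balls $B$. This controls the Gaussian tails, so $F$ passes to the limit. In the first two cases the limit of $F$ is at most $1<2\pi/e=F(L)$, contrary to the hypothesis. In the third case (11) gives $(c,v)=0$. This proves the claim.

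### Step 4: Conclusion

For $s\neq0$, choose $(c_s,v_s)$ at which $\Lambda(s,\cdot,\cdot)$ is within $s^6$ of its supremum. Since $\Lambda(s,0,0)\to1$, the claim gives $(c_s,v_s)\to0$ as $s\to0$. By (10) and (9),
$$\lambda(L_s)/\lambda(L)\le1-\tfrac1{64}s^4+o(s^4).$$
Taking $c=-s^2/4$ in (9) gives the reverse inequality.

Now fix a small $s\ne0$, and let $M_t$ be the flow starting at $L_s$. It is Lagrangian and becomes singular in finite time. Every translated, dilated and rotated time slice $M'$ satisfies
$$F(M')\le\lambda(L_s)<F(L).$$
Since $F$ is lower semicontinuous under convergence of Radon measures, no sequence of such surfaces converges to $L$. ∎

**Remark.** Formula (4) also explains why [ELS] needed sixth order. After rescaling the parameter, their tori are $\Sigma(h,0)$ with $e^{-h}=\cosh s-\sinh s\cos x$, so
$$h=\text{const}+s\cos x+\tfrac14s^2\cos2x+O(s^3).$$
By (4), adding $\gamma s^2\cos2x$ to $h$ adds $(\frac34\gamma^2-\frac18\gamma)s^4$ to (9). For $\gamma=\frac14$ this equals $\frac1{64}s^4$, which exactly cancels the fourth-order decrease.
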